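\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pair}[2]{{\langle#1,#2\rangle}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\begin{abstract}
For every root system and every real coupling, repulsive or not, we show that the Bethe ansatz eigenfunctions of the Robin Laplacian on a Weyl alcove are equivalent to the symmetrized trigonometric system in all spaces $L^p$, $1\le p\le\infty$, and in the space of continuous functions. They form a Schauder basis of the Sobolev space $W^{s,p}$, $1<p<\infty$, in the sharp range $0\le s<1+1/p$, and the Bethe expansion of an $L^p$ function converges almost everywhere if $p>1$. The equivalence transforms the Robin Laplacian into the Neumann Laplacian plus convolution with a finite measure.
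\end{abstract}
\title[Bethe and Fourier expansions on Weyl alcoves]
{Equivalence of Bethe and Fourier expansions\\ on Weyl alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Bose gas on a circle with repulsive delta-function interaction was solved by Lieb and Liniger \cite{LL} by means of the Bethe ansatz. Yang and Yang \cite{YY} obtained the solutions of the Bethe equations as minima of convex functions, Korepin \cite{Ko} established Gaudin's formula for the norms of the eigenfunctions, and Dorlas \cite{Do} showed that these functions are an orthogonal basis.

Through the work of Gaudin \cite{Ga} and of Gutkin and Sutherland \cite{GS} the model was extended to all affine Weyl groups. It then becomes the Laplacian on a Weyl alcove $A$ with Robin conditions at the walls. Its Bethe eigenfunctions were constructed by Emsiz, Opdam and Stokman \cite{EOS}, and Emsiz \cite{E} proved that for repulsive coupling their span is dense in $L^2(A)$. Van Diejen and Emsiz added orthogonality, first for the classical types \cite{DE1} and recently, together with the norm formula, for all types \cite{DE2}. Attractive couplings have been treated on Weyl chambers by Heckman and Opdam \cite{HO} and on the equilateral triangle by McCartin \cite{Mc}.

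These are Hilbert space results, and they leave open whether a Bethe expansion converges in any other sense. In this paper we strengthen the completeness theorem of \cite{E} to an equivalence of bases, and we remove the assumption of repulsion. We prove that the unitary operator taking the Neumann eigenfunctions to the Bethe eigenfunctions is dominated pointwise by convolution with a finite measure, and that the same is true of its inverse. The convergence theorems for Fourier series then pass to Bethe expansions.

Section \ref{s:equiv} contains the statements. In Section \ref{s:cont} the eigenbasis is continued to all real couplings. In Section \ref{s:large} we cover the weight lattice by finitely many regions, on each of which the eigenfunctions are holomorphic perturbations of those of a parabolic subsystem. The small parameters are reciprocals of affine functions of the weight. They are Fourier transforms of measures of small mass, and this is the basis of the proofs in Section \ref{s:proof}.

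\section{Equivalence}\label{s:equiv}
Let $R$ be a reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n\ge1$; our reference is \cite{Hu}. We allow $R$ to be reducible, since subsystems will occur in the proofs. Fix positive roots $R^+$ with half sum $\rho$. We write $W$, $Q^\vee$, $P$ and $P^+$ for the Weyl group, the co-root lattice, the weight lattice and the dominant weights. The inner product is extended bilinearly to $V_\C$, and we abbreviate
\[
\lambda_\alpha=\pair{\lambda}{\alpha^\vee},\qquad e_\lambda(x)=e^{2\pi i\pair{\lambda}{x}}.
\]
A vector $\lambda$ is regular if $\lambda_\alpha\neq0$ for all $\alpha\in R$. The alcove is
\[
A=\{x\in V\mid 0<\pair{\alpha}{x}<1\ \ \forall\alpha\in R^+\}.
\]
Let $I$ consist of the simple roots and the negatives of the highest roots of the irreducible components. Each $a\in I$ is the inward normal of a facet $F_a$ of $A$, on which $\pair ax$ equals $0$ or $-1$, respectively. The linear reflection in a root $a$ is denoted by $s_a$.

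Functions on $A$ are identified with $W$-invariant functions on the torus $T=V/Q^\vee$, and convolutions are taken on $T$. The inner product $(f,g)=\abs A^{-1}\int_Af\overline g$ agrees with that of $L^2(T)$ for the normalized Haar measure. The spaces $W^{s,p}$ are the Sobolev--Slobodeckij spaces.

Let $\K$ be the vector space of $W$-invariant functions $k:R\to\R$, and let $\K_+$ be the cone of strictly positive (repulsive) ones. For $k\in\K$ we consider the problem
\begin{equation}\label{e:bvp}
-\Delta f=Ef\ \text{ on }A,\qquad L_af:=(\partial_{a^\vee}-k_a)f=0\ \text{ on }F_a\quad(a\in I).
\end{equation}
We recall the trace inequality \cite[Section 1.5]{Gr}
\begin{equation}\label{e:trace}
\norm f_{L^p(\partial A)}\le C\norm f_{L^p(A)}^{1-1/p}\norm f_{W^{1,p}(A)}^{1/p}.
\end{equation}
It shows that the form
\[
h_k(f,f)=\frac1{\abs A}\Big(\int_A\abs{\nabla f}^2+\sum_{a\in I}\frac{k_a}{\norm{a^\vee}}\int_{F_a}\abs f^2\Big),\qquad f\in W^{1,2}(A),
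\]
is closed and bounded below. The associated self-adjoint operator $H_k$ has compact resolvent. By Green's formula its domain contains the functions in $C^\infty(\overline A)$ that satisfy the boundary conditions, and it acts on them as $-\Delta$. The Neumann Laplacian $H_0$ has the orthogonal eigenbasis
\[
m_\nu=\frac1{\#W}\sum_{w\in W}e_{w\nu},\qquad H_0m_\nu=4\pi^2\norm\nu^2m_\nu\qquad(\nu\in P^+).
\]

The Bethe ansatz function is
\begin{equation}\label{e:BAF}
\phi^k_\lambda(x)=\frac1{\#W}\sum_{w\in W}c_k(w\lambda)e^{i\pair{w\lambda}x},\qquad
c_k(\lambda)=\prod_{\alpha\in R^+}\Big(1-\frac{ik_\alpha}{\lambda_\alpha}\Big).
\end{equation}
It is the quotient of a function alternating in $\lambda$ by $\prod_{\alpha\in R^+}\lambda_\alpha$, so it is entire in $(k,\lambda,x)$ and $W$-invariant in $\lambda$. The value $\phi^k_\lambda(0)$ is a polynomial in $\lambda$ that tends to $1$ along regular rays, so $\phi^k_\lambda(0)=1$. We identify $V_\C/W$ with $\C^n$ by means of real basic invariants. Invariant holomorphic functions are holomorphic in these coordinates. In particular we may write $\phi^k_y$ for $y=W\lambda\in V_\C/W$. With $D=-i\nabla$ we have $q(D)\phi_y^k=q(y)\phi^k_y$ for every invariant polynomial $q$.

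For $k\in\K_+$ and $\nu\in P^+$ the Bethe equation
\begin{equation}\label{e:BAE}
\lambda-\sum_{\alpha\in R}\arctan\Big(\frac{k_\alpha}{\lambda_\alpha}\Big)\alpha=2\pi\nu
\end{equation}
has a unique solution $\lambda$ in the open dominant chamber, and $\phi^k_\lambda$ solves \eqref{e:bvp} \cite[Theorem 2.6, Propositions 2.9 and 2.10]{EOS}. In the notation of \cite{E} this solution is $\widehat\mu_k$ with $\mu=\nu+\rho$. We denote its orbit by $y_\nu(k)$ and put
\[
\Phi^k_\nu=\phi^k_{y_\nu(k)}.
\]
The completeness theorem \cite[Theorem 1]{E} says that \emph{for $k\in\K_+$ the $\Phi_\nu^k$, $\nu\in P^+$, span a dense subspace of $L^2(A)$}. These results are stated for irreducible $R$, and the general case follows by taking products.

For other couplings the spectral parameter may be complex or singular. It is specified by the following proposition.

\begin{prop}\label{p:real}
Each $y_\nu$ extends to a real analytic map $\K\to V_\C/W$. For every $k\in\K$ the functions $\Phi^k_\nu=\phi^k_{y_\nu(k)}$, $\nu\in P^+$, solve \eqref{e:bvp} and form an orthogonal basis of $L^2(A)$.
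\end{prop}

Let $\psi^k_\nu$ be the positive multiple of $\Phi^k_\nu$ with the same $L^2$-norm as $m_\nu$. We define a unitary operator on $L^2(A)$ by
\[
U_km_\nu=\psi^k_\nu,\qquad\nu\in P^+.
\]
Our main result is the following.

\begin{thm}\label{t:main}
Let $k\in\K$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a finite positive measure $\mu$ on $T$ such that, for all $f\in L^2(A)$,
\[
\abs{U_kf}\le\mu*\abs f\quad\text{and}\quad\abs{U_k^{-1}f}\le\mu*\abs f\qquad\text{a.e. on }A.
\]
\item[(ii)] By restriction or continuous extension, $U_k$ is a Banach space automorphism of $L^p(A)$ and $W^{1,p}(A)$ for $1\le p\le\infty$, of $C(\overline A)$, and of $W^{s,p}(A)$ for $1<p<\infty$ and $0\le s<1+1/p$.
\item[(iii)] There is a finite $W$-invariant complex measure $\kappa$ on $T$ such that
\[
U_k^{-1}H_kU_kf=H_0f+\kappa*f,\qquad f\in D(H_0)=U_k^{-1}D(H_k).
\]
\end{enumerate}
\end{thm}

The Bethe expansion of $g\in L^1(A)$ is the series
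\begin{equation}\label{e:series}
\sum_{\nu\in P^+}\frac{(g,\Phi^k_\nu)}{(\Phi^k_\nu,\Phi^k_\nu)}\,\Phi^k_\nu .
\end{equation}
We enumerate $P^+$ by increasing height $\hgt\nu=\max_{\alpha\in R}\nu_\alpha$. Weights of equal height are ordered lexicographically by their coordinates in the basis of fundamental weights.

\begin{thm}\label{t:basis}
Let $k\in\K$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] For $s\ge0$, the sequence $(\Phi^k_\nu)$ is a Schauder basis of $W^{s,p}(A)$ if and only if $s<1+1/p$. For $s>1+1/p$ its span is not dense.
\item[(ii)] For $g\in L^p(A)$ the partial sums of \eqref{e:series} over $\hgt\nu\le N$ converge to $g$ almost everywhere.
\item[(iii)] The span of the $\Phi_\nu^k$ is dense in $L^1(A)$, $W^{1,1}(A)$ and $C(\overline A)$. In each of these spaces, the series \eqref{e:series} with the factors $e^{-t\norm\nu^2}$ inserted tends to $g$ as $t\downarrow0$. No enumeration of the $\Phi^k_\nu$ is a Schauder basis of $L^1(A)$ or $C(\overline A)$.
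\end{enumerate}
\end{thm}

The enumeration matters: for $n\ge2$ and $p\ne2$, summation by increasing eigenvalue fails in $L^p$ already for the Neumann Laplacian, by Fefferman's theorem on the ball multiplier \cite{F2}. At $s=1+1/p$ we make no claim about other enumerations, and we do not claim that the bounds in Theorem \ref{t:main} are uniform in $k$.

Theorem \ref{t:main} also gives $e^{-itH_k}U_k=U_ke^{-it\kappa*}e^{-itH_0}$. Hence the norms of $e^{-itH_k}U_kf$ and $e^{-itH_0}f$ in $L^q([0,1];L^p(A))$ are comparable for all $1\le p,q\le\infty$. Strichartz estimates on the torus $T$ therefore carry over to the interacting system without loss.

In rank one, results of this kind belong to the classical theory of equiconvergence and transformation operators \cite{Ha,Ma}. For the Dirichlet problem on the two-dimensional alcoves, where the frequencies lie on a lattice, $L^p$ convergence is proved in \cite{AB}. Theorem \ref{t:main} may also be compared with Yajima's theorem on the $L^p$ boundedness of wave operators \cite{Ya}.

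\section{Continuation}\label{s:cont}
We extend the labels to all of $P$ by $y_{w\nu}=y_\nu$, and likewise for $m_\nu$, $\Phi^k_\nu$ and $\psi^k_\nu$. The first lemma collects two facts from the repulsive theory of \cite{EOS} in the form that we need.

\begin{lem}\label{l:pair}
Let $k\in\K_+$.
\begin{enumerate}
\item[(i)] If $\nu\in P$ and $\lambda\in V$ is a regular solution of \eqref{e:BAE}, then $W\lambda=y_\nu(k)$. The Jacobian of \eqref{e:BAE} at $\lambda$ is positive definite, and $y_\nu$ is real analytic on $\K_+$.
\item[(ii)] Let $\xi\in V$ be regular, and let $\eta\in\sum_{\alpha\in R}\arctan(k_\alpha/\xi_\alpha)\alpha+2\pi P$. For $a\in I$ and $x\in F_a$ the numbers
\[
b_w=c_k(w\xi)\big(i(w\xi)_a-k_a\big)e^{i\pair{w\eta}x}\qquad(w\in W)
\]
satisfy $b_{s_aw}=-b_w$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By equivariance we may assume that $\lambda$ is dominant. Then \eqref{e:BAE} reads $\Theta(\lambda)=2\pi(\nu+\rho)$, where $\Theta(\lambda)=\lambda+\sum_{\alpha\in R}\arctan(\lambda_\alpha/k_\alpha)\alpha$. The map $\Theta$ is $W$-equivariant and has positive definite Jacobian on $V$. Thus $\pair{\Theta(\lambda)-\Theta(s_\alpha\lambda)}{\lambda-s_\alpha\lambda}>0$, which gives $(\nu+\rho)_\alpha>0$ for $\alpha\in R^+$. So $\nu\in P^+$, and $\lambda$ is the solution defining $y_\nu(k)$. Analyticity follows from the implicit function theorem.

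(ii) The hypothesis is $W$-equivariant, so we may take $w=1$. Put
\[
t_\beta=\frac{\xi_\beta+ik_\beta}{\xi_\beta-ik_\beta}=e^{2i\arctan(k_\beta/\xi_\beta)}.
\]
Then $c_k(s_a\xi)/c_k(\xi)$ is the product of the $t_\beta$ with $\beta\in R^+$ and $s_a\beta\notin R^+$. If $a$ is simple, we get $b_{s_a}/b_1=-t_at_a^{-1}=-1$. If $a=-\theta$ with $\theta$ a highest root, then $\pair\beta{\theta^\vee}\in\{0,1\}$ for positive $\beta\ne\theta$, and the value is $1$ exactly when $s_\theta\beta$ is negative. Hence
\[
b_{s_a}/b_1=-e^{-i\eta_\theta}\prod_{\beta\in R^+}t_\beta^{\pair\beta{\theta^\vee}}=-1.\qedhere
\]
\end{proof}

The next statement is part of \cite[Theorem 2.2]{DE2}. We give a different proof, which derives it directly from completeness.

\begin{lem}\label{l:orth}
For $k\in\K_+$ the functions $\Phi^k_\nu$, $\nu\in P^+$, are orthogonal.
\end{lem}
\begin{proof}
By completeness, each eigenspace $X_E$ of $H_k$ is spanned by some of the $\Phi^k_\nu$. So it is stable under $q(D)$, where $q$ is any real invariant polynomial, say of degree $d$. These polynomials separate the points $y_\nu(k)$, so it suffices to show that $q(D)$ is Hermitian on $X_E$.

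For $u\in X_E$ we have $\norm u_{W^{1,2}}^2\le(1+E)\norm u_2^2$. Let $A_\delta$ be the set of points of $A$ at distance more than $\delta$ from $\partial A$. The trace inequality on hyperplanes parallel to the walls gives $\int_{A\setminus A_\delta}\abs u^2\le C\delta\norm u^2_{W^{1,2}}$. Thus $\norm u_2\le2\norm{\one_{A_\delta}u}_2$ if $\delta=c/(1+E)$ with $c$ small. We apply this to $q(D)u\in X_E$. All derivatives of $u$ solve the Helmholtz equation in $A$, so $d$ applications of Caccioppoli's inequality yield
\[
\norm{q(D)u}_2\le2\norm{\one_{A_\delta}q(D)u}_2\le C(1+E)^d\norm u_2 ,
\]
with $C$ independent of $E$.

Now let $f\in C_c^\infty(A)$ have components $f_E\in X_E$. Since $f\in D(H_k^d)$, the orthogonal series $\sum_Eq(D)f_E$ converges in $L^2$, and its sum is $q(D)f$ as a distribution. For $u\in X_E$ it follows that
\[
(q(D)f_E,u)=(q(D)f,u)=(f,q(D)u)=(f_E,q(D)u).
\]
Since $f\mapsto f_E$ maps $C_c^\infty(A)$ onto $X_E$, the lemma follows.
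\end{proof}

As in \cite{Do,E} we now deform the coupling, but we start inside the repulsive cone and use analyticity. For $k\in\K$ put
\[
k(t)=(1-t)\cdot1+tk,\qquad t\in\R,
\]
where $1\in\K_+$ is the constant function. Let $J$ be the open interval on which $k(t)\in\K_+$.

\begin{lem}\label{l:line}
The maps $t\mapsto y_\nu(k(t))$ extend analytically from $J$ to $\R$. For every $t\in\R$ the resulting functions $\Phi^{k(t)}_\nu$, $\nu\in P^+$, solve \eqref{e:bvp} with coupling $k(t)$ and form an orthogonal basis of $L^2(A)$.
\end{lem}
\begin{proof}
By \eqref{e:trace}, $H_{k(t)}$ is a self-adjoint holomorphic family of type (B) with compact resolvent. Such a family has an orthonormal eigenbasis $u_j(t)$, with eigenvalues $E_j(t)$, such that all $u_j$ and $E_j$ are analytic on the whole real line \cite[Theorem VII.3.9 and Remark VII.4.22]{Ka}. Group together the indices with the same function $E_j$. Each group is finite. Let $u_1,\dots,u_d$ be one of them.

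Outside a countable set of $t$, the vectors $u_1(t),\dots,u_d(t)$ span a full eigenspace. For such $t\in J$ and each real invariant $q$, Lemma \ref{l:orth} gives a Hermitian matrix $M^q(t)$ with
\begin{equation}\label{e:matrix}
(u_j(t),q(D)g)=\sum_{l=1}^dM^q_{jl}(t)\,(u_l(t),g),\qquad g\in C_c^\infty(A),
\end{equation}
and these matrices commute. Given $t_0\in\R$, choose test functions $g_1,\dots,g_d$ such that the matrix $\big((u_l(t_0),g_r)\big)$ is invertible. Solving \eqref{e:matrix} with these test functions expresses $M^q$ as a quotient of analytic functions on $\R$ that is regular at $t_0$. Any two such expressions agree for uncountably many $t$, and hence coincide. So $M^q$ is analytic on $\R$. The identity \eqref{e:matrix}, the Hermitian property and the commutativity then hold for all $t$.

By Rellich's theorem \cite[Section II.6]{Ka}, an analytic Hermitian matrix on $\R$ has an analytic orthonormal eigenbasis. Applying this successively to the basic invariants, we may assume that all $M^q$ are diagonal. Thus $q(D)u_j(t)=q(\tilde y_j(t))u_j(t)$ on $A$, with $\tilde y_j:\R\to V_\C/W$ analytic.

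For $t\in J$, the eigenspace containing $u_j(t)$ is spanned by Bethe functions with distinct joint eigenvalues. So $u_j(t)$ is a multiple of some $\Phi_\nu^{k(t)}$, and $\tilde y_j(t)=y_\nu(k(t))$. One $\nu\in P^+$ occurs for uncountably many $t$, and hence for all $t\in J$. Taking $t=0$ shows that $j\mapsto\nu$ is a bijection from the set of all indices onto $P^+$.

Finally, $\phi^{k(t)}_{\tilde y_j(t)}$ is analytic in $t\in\R$. For $t\in J$ it satisfies the boundary conditions and is proportional to $u_j(t)$, so both properties hold for all $t$. It is never the zero function, because its value at the origin is $1$.
\end{proof}

Taking $t=1$ defines $y_\nu(k)$ for all $k\in\K$. This proves Proposition \ref{p:real}, except that so far $y_\nu$ is only known to be analytic on lines through $1$. The joint analyticity is proved in the next section, using the following consequence of self-adjointness.

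\begin{lem}\label{l:rigid}
Let $k\in\K$ and $\nu\in P$. The differentials of the holomorphic functions $y\mapsto(L_a\phi^k_y)(x)$, where $a\in I$ and $x\in F_a$, span the cotangent space of $V_\C/W$ at $y=y_\nu(k)$.
\end{lem}
\begin{proof}
Let $\dot y$ be a tangent vector annihilated by these differentials, and let $\dot\phi$ be the derivative of $\phi^k_y$ along $\dot y$. Then $\dot\phi$ is smooth and satisfies the boundary conditions, so $\dot\phi\in D(H_k)$. For every invariant $q$,
\[
(q(D)-q(y))\dot\phi=dq(\dot y)\,\phi^k_y,\qquad(q(D)-q(y))^2\dot\phi=0.
\]
The choice $q(\lambda)=\pair\lambda\lambda$ gives $(H_k-E)^2\dot\phi=0$, where $E$ is the eigenvalue of $\phi_y^k$. Hence $\dot\phi\in\ker(H_k-E)$. By Lemma \ref{l:line}, every $q(D)$ is diagonalizable on this space. Therefore $dq(\dot y)=0$ for all $q$, that is, $\dot y=0$.
\end{proof}

\section{The Bethe functions for large weights}\label{s:large}
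Let $S\subset R$ be a parabolic subsystem, which means that $S=R\cap V_S$ with $V_S$ the span of $S$. The cases $S=\emptyset$ and $S=R$ are included. Let $W_S$ be its Weyl group, and write $v=v_S+v^S$ for the orthogonal decomposition $V=V_S\oplus V^S$. The previous sections apply to $S\subset V_S$, with the positive roots $S\cap R^+$ and the restriction of $k$; for $S=\emptyset$ they are trivial. The corresponding objects are denoted by $c_k^S$, $y^S_\omega$, $I^S$ and $F_a^S$.

For a weight $\omega\in V_S$ of $S$ and an integer $N$ larger than all $\abs{\omega_\beta}$, $\beta\in R$, put
\[
\Omega_N=\Omega_N(S,\omega)=\{\nu\in P\mid\nu_S=\omega,\ \abs{\nu_\beta}>N\ \ \forall\beta\in R\setminus S\}.
\]
No condition is placed on the signs of the $\nu_\beta$. This is essential for $p=1$ and $p=\infty$, where the indicator function of a half-space is not a Fourier multiplier.

\begin{lem}\label{l:cover}
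For any choice of the integers $N(S,\omega)$, finitely many of the sets $\Omega_{N(S,\omega)}(S,\omega)$ cover $P$.
\end{lem}
\begin{proof}
There are countably many such sets. If the lemma fails, there is a sequence $\nu^j\in P$ that eventually leaves each of them. After passing to a subsequence, for every root $\alpha$ either $\nu^j_\alpha$ is constant or $\abs{\nu^j_\alpha}\to\infty$. The roots of the first kind form a parabolic subsystem $S$, and $\nu^j_S=\omega$ is constant. Then $\nu^j\in\Omega_{N(S,\omega)}(S,\omega)$ for all large $j$, a contradiction.
\end{proof}

Fix $S$ and $\omega$. Let $Z$ be the space of $W_S$-invariant functions $z:R\setminus S\to\C$. To $\nu\in\Omega_N$ we attach the point $z(\nu)\in Z$ given by
\[
z_\beta(\nu)=\frac1{2\pi\pair{\nu^S}{\beta^\vee}}=\frac1{2\pi(\nu_\beta-\omega_\beta)}.
\]
It tends to $0$ uniformly on $\Omega_N$ as $N\to\infty$. We will treat $z$ as an independent variable. On the open set
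\[
\mathcal D=\{(k,z,\xi)\in\K_\C\times Z\times V_\C\mid\abs{z_\beta}(\abs{k_\beta}+\abs{\xi_\beta})<1\ \ \forall\beta\in R\setminus S\}
\]
we define holomorphic functions
\[
\tau_\beta(z,\xi)=\frac{z_\beta}{1+z_\beta\xi_\beta},\qquad
\sigma(k,z,\xi)=\sum_{\beta\in R\setminus S}\arctan\big(k_\beta\tau_\beta(z,\xi)\big)\beta .
\]
The map $\sigma$ is $W_S$-equivariant in $\xi$ and vanishes at $z=0$. If $z=z(\nu)$ and $\lambda=2\pi\nu^S+\xi$, then $\tau_\beta=1/\lambda_\beta$, and \eqref{e:BAE} becomes
\begin{equation}\label{e:pert}
\xi-\sigma(k,z,\xi)-\sum_{\alpha\in S}\arctan\Big(\frac{k_\alpha}{\xi_\alpha}\Big)\alpha=2\pi\omega .
\end{equation}
At $z=0$ this is the Bethe equation of $S$ together with $\xi^S=0$. By Lemma \ref{l:pair}(i) and the implicit function theorem, \eqref{e:pert} has an analytic solution $\xi(k,z)\in V$, regular for $S$, for real $(k,z)$ near $(1,0)$. Its orbit defines a holomorphic germ $Y$ at $(1,0)$ with values in
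\[
V_\C/W_S=(V_{S,\C}/W_S)\times V^S_\C\cong\C^n .
\]

\begin{prop}\label{p:cont}
For every $k\in\K$ the germ $Y$ extends holomorphically to a neighborhood of the segment $\{(k(t),0)\mid0\le t\le1\}$ in $\K_\C\times Z$.
\end{prop}
\begin{proof}
Equation \eqref{e:pert} may become singular along the segment, so we replace it by a holomorphic system. Put $\eta=\xi-\sigma$. Let $\mathcal F$ be the family of functions on $\mathcal D$ consisting of the coordinates of $\eta^S$ and the functions
\[
\sum_{u\in W_S}c^S_k(u\xi)\big(i(u\xi)_a-k_a\big)e^{i\pair{u\eta}x},\qquad a\in I^S,\ x\in F^S_a.
\]
They are $W_S$-invariant in $\xi$, and their poles cancel as in \eqref{e:BAF}. We regard them as holomorphic functions on $\mathcal D/W_S$. By \eqref{e:pert} and Lemma \ref{l:pair}(ii) for $S$, they vanish on the graph of the germ $Y$, first for real arguments and then identically.

At $z=0$ the family $\mathcal F$ reduces to the coordinates of $\xi^S$ and, up to a constant factor, the functions of Lemma \ref{l:rigid} for $S$. So $y(t)=(y^S_\omega(k(t)),0)$ is a continuous path of common zeros over $(k(t),0)$. At each of its points, the differentials of $\mathcal F$ in the last variable span the cotangent space.

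Call $t\in[0,1]$ good if there is a holomorphic germ $Y_t$ at $(k(t),0)$, with value $y(t)$, on whose graph $\mathcal F$ vanishes. We have seen that $0$ is good. Given any $t_0\in[0,1]$, choose $n$ members of $\mathcal F$ with independent differentials at $y(t_0)$. Near $(k(t_0),0,y(t_0))$ their common zero set is the graph of a holomorphic map $\widetilde Y$, defined on a ball around $(k(t_0),0)$. Thus $y(t)=\widetilde Y(k(t),0)$ for $t$ in an interval around $t_0$.

If one $t$ in this interval is good, then $Y_t$ must be the germ of $\widetilde Y$. By the identity theorem all of $\mathcal F$ then vanishes on the graph of $\widetilde Y$, so every $t$ in the interval is good. The good set is therefore open and closed, and equals $[0,1]$. The same argument shows that the germs $Y_t$ are unique and fit together locally. They give the required extension.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:real}]
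Take $S=R$ and $\omega=\nu$, so that $Z=0$ and $Y=y_\nu$ near $1$. If $k'\in\K$ is close to $k$, the segment from $1$ to $k'$ lies in the domain of $Y$. By the identity theorem on that segment, $y_\nu(k')=Y(k')$. Hence $y_\nu$ is analytic near $k$.
\end{proof}

From now on $k\in\K$ is fixed and mostly omitted from the notation. We write $E_\nu$ for the eigenvalue of $\Phi_\nu$.

\begin{prop}\label{p:local}
There are a neighborhood $Z_0$ of $0$ in $Z$, holomorphic functions $G_w$ on $Z_0\times V_\C$ for $w\in W/W_S$, and a holomorphic function $\varepsilon$ on $Z_0$, such that $G_1(0,0)\ne0$ and the following holds for large $N$, all $\nu\in\Omega_N$ and $z=z(\nu)$.
\begin{enumerate}
\item[(i)] $\Phi_\nu=\sum_{w\in W/W_S}G_w(z,\cdot)\,e_{w\nu^S}$.
\item[(ii)] For all $a\in I$ and $w$, the function $G_w(z,\cdot)e_{w\nu^S}+G_{s_aw}(z,\cdot)e_{s_aw\nu^S}$ satisfies the boundary condition on $F_a$.
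\item[(iii)] $E_\nu=4\pi^2\norm\nu^2+\varepsilon(z)$.
\end{enumerate}
\end{prop}
\begin{proof}
For large $N$, all $\nu\in\Omega_N$ and all $t\in[0,1]$, the point $Y(k(t),z(\nu))$ is defined, and the corresponding point of the graph of $Y$ lies in $\mathcal D/W_S$. Since $W_S$ fixes $\nu^S$, the map $\xi\mapsto2\pi\nu^S+\xi$ induces a polynomial map $V_\C/W_S\to V_\C/W$. For small $t$ it sends $Y(k(t),z(\nu))$ to $y_\nu(k(t))$, by \eqref{e:pert} and Lemma \ref{l:pair}(i). By analyticity it does so for all $t\in[0,1]$.

For $\lambda=2\pi\nu^S+\xi$, the terms of \eqref{e:BAF} indexed by the coset $wW_S$ add up to $e_{w\nu^S}(x)$ times
\[
\frac1{\#W}\sum_{u\in W_S}e^{i\pair{wu\xi}x}
\prod_{\alpha\in S\cap w^{-1}R^+}\Big(1-\frac{ik_\alpha}{(u\xi)_\alpha}\Big)
\prod_{\beta\in w^{-1}R^+\setminus S}\big(1-ik_\beta\tau_\beta(z,u\xi)\big).
\]
This expression is $W_S$-invariant in $\xi$. It is holomorphic on $\mathcal D\times V_\C$, because $S\cap w^{-1}R^+$ is a positive system of $S$. Substituting $W_S\xi=Y(k,z)$ defines $G_w(z,x)$ and gives (i). Moreover $G_1(0,0)=\#W_S/\#W$. Statement (ii) holds for the coupling $k(t)$ with $t$ small, by Lemma \ref{l:pair}(ii) with $\xi=\eta=\lambda$. By analyticity it holds at $t=1$.

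On the graph of $Y$ we have $\eta^S=0$, so $\pair{\nu^S}\xi=\pair{\nu^S}\sigma$. Since $4\pi\pair{\nu^S}\beta=\norm\beta^2/z_\beta$, this gives
\[
\pair\lambda\lambda-4\pi^2\norm\nu^2=\pair\xi\xi-4\pi^2\norm\omega^2+\sum_{\beta\in R\setminus S}\norm\beta^2\,\frac{\arctan(k_\beta\tau_\beta(z,\xi))}{z_\beta}.
\]
The right-hand side is holomorphic on $\mathcal D$ and $W_S$-invariant, which proves (iii).
\end{proof}

\section{Proof of the equivalence}\label{s:proof}
Let $B$ be the Banach algebra of the functions $\widehat\mu(\nu)=\int_Te_{-\nu}\,d\mu$ on $P$, where $\mu$ is a finite complex measure on $T$, with the total variation norm. Complex conjugation is an isometry of $B$. For $\Omega\subset P$ let $B(\Omega)$ be the Banach algebra of restrictions to $\Omega$, with the quotient norm. As in the classical proof of Wiener's lemma, we will sum power series in these restriction algebras and patch the results.

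\begin{lem}\label{l:small}
The indicator function of $\Omega_N$ belongs to $B$. Moreover:
\begin{enumerate}
\item[(i)] For $\beta\in R\setminus S$, the norm of $\nu\mapsto z_\beta(\nu)$ in $B(\Omega_N)$ tends to $0$ as $N\to\infty$.
\item[(ii)] For $h\in L^1(T)$ and $w,w'\in W$, the function $\nu\mapsto\widehat h(w'\nu-w\nu)$ has norm at most $\norm h_1$ in $B$. If $wW_S\ne w'W_S$, its norm in $B(\Omega_N)$ tends to $0$.
\end{enumerate}
\end{lem}
\begin{proof}
A sequence $b\in\ell^2(\mathbb Z)$ is the Fourier transform of a measure on $\R/\mathbb Z$ of norm at most $\norm b_{\ell^2}$. Pushing this measure forward under $t\mapsto t\beta^\vee$ shows that $\nu\mapsto b(\nu_\beta)$ has norm at most $\norm b_{\ell^2}$ in $B$. In particular the sets $\{\nu_\beta=j\}$ have their indicator functions in $B$, and $\Omega_N$ is a finite Boolean combination of such sets. Taking $b(j)=1/(2\pi(j-\omega_\beta))$ for $\abs j>N$, and $b(j)=0$ otherwise, proves (i).

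For the first part of (ii), push $h$ forward under the endomorphism $w'^{-1}-w^{-1}$ of $T$. For the second part we may then assume that $h$ is a trigonometric polynomial. The element $u=w^{-1}w'$ is a product of reflections in roots orthogonal to its fixed space \cite[Theorem 1.12]{Hu}. Since $u\notin W_S$, one such root $\beta$ lies outside $S$. As $\beta^\vee$ is in the image of $1-u^{-1}$, we have
\[
N<\abs{\nu_\beta}\le C\norm{\nu-u\nu}=C\norm{w'\nu-w\nu},\qquad\nu\in\Omega_N.
\]
So the function vanishes on $\Omega_N$ for large $N$.
\end{proof}

\begin{defn}
A symbol on $\Omega\subset P$ is a map $\Omega\to C^2(\overline A)$ of the form $\nu\mapsto\sum_jb_j(\nu)\chi_j$ with $\sum_j\norm{b_j}_{B(\Omega)}\norm{\chi_j}_{C^2(\overline A)}<\infty$. Its norm is the infimum of these sums.
\end{defn}

\begin{prop}\label{p:global}
There is a partition of $P$ into finitely many sets $\Omega$ with the following properties. Each $\Omega$ has $\one_\Omega\in B$ and is contained in a set $\Omega_N(S,\omega)$ on which Proposition \ref{p:local} holds. The functions $G_w(z(\nu),\cdot)$ and their first derivatives are symbols on $\Omega$. The functions $E_\nu-4\pi^2\norm\nu^2$ and $\norm{m_\nu}_2/\norm{\Phi_\nu}_2$ belong to $B(\Omega)$.
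\end{prop}
\begin{proof}
Fix $S$ and $\omega$, and let $G$ be holomorphic on $Z_0\times V_\C$. Its Taylor coefficients in $z$ satisfy Cauchy estimates $\norm{G_{(l)}}_{C^2(\overline A)}\le Cr^{-\abs l}$ for some $r>0$. By Lemma \ref{l:small}(i), $G(z(\nu),\cdot)$ is therefore a symbol on $\Omega_N$ for large $N$, and the symbol norm of $G(z(\nu),\cdot)-G(0,\cdot)$ tends to $0$. This applies to the $G_w$, to their derivatives and to $\varepsilon$.

Choose representatives $w$ for $W/W_S$, and write $e_{w\nu^S}=e_{-w\omega}e_{w\nu}$. For $\chi,\chi'\in C^2(\overline A)$ we have
\[
(\chi e_{w\nu},\chi'e_{w'\nu})=\widehat h(w'\nu-w\nu),\qquad h=\#W\,\one_A\,\chi\overline{\chi'},
\]
where $A$ is viewed as a subset of $T$. By Lemma \ref{l:small}(ii), this pairing extends to a bounded sesquilinear map from pairs of symbols to $B(\Omega_N)$, with a bound independent of $N$. Now expand $(\Phi_\nu,\Phi_\nu)$ by Proposition \ref{p:local}(i). Replacing $z(\nu)$ by $0$ causes an error that tends to $0$ in $B(\Omega_N)$. After this replacement the terms with $w\ne w'$ tend to $0$, again by Lemma \ref{l:small}(ii). Hence
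\[
\Big\|\,\norm{\Phi_\nu}_2^2-\sum_{w\in W/W_S}\norm{G_w(0,\cdot)}_2^2\,\Big\|_{B(\Omega_N)}\longrightarrow0 .
\]
The sum is a positive constant, because $G_1(0,0)\ne0$. The binomial series now shows that $\norm{\Phi_\nu}_2^{-1}\in B(\Omega_N)$ for large $N$.

The stabilizer of $\nu\in\Omega_N$ is generated by the $s_\alpha$ with $\alpha\in S$ and $\omega_\alpha=0$. So $\norm{m_\nu}_2^2=1/\#(W\nu)$ is constant on $\Omega_N$. All the required properties thus hold on $\Omega_N(S,\omega)$ for some $N=N(S,\omega)$. Lemma \ref{l:cover} gives a finite cover by such sets, and successive differences give the partition.
\end{proof}

Multiplying by the functions $\one_\Omega$ and summing over the partition, we obtain measures $\mu_j$, functions $\chi_j$ and elements $w_j\in W$ such that
\begin{equation}\label{e:expansion}
\psi_\nu=\sum_j\widehat\mu_j(\nu)\,\chi_j\,e_{w_j\nu}\quad\text{for all }\nu\in P,\qquad
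\sum_j\norm{\mu_j}\norm{\chi_j}_{C^2(\overline A)}<\infty .
\end{equation}
An invariant trigonometric polynomial can be written as $f=\sum_{\nu\in P}\widehat f(\nu)m_\nu$. So $U=U_k$ satisfies
\begin{equation}\label{e:U}
(Uf)(x)=\sum_j\chi_j(x)\,(\mu_j*f)(w_j^{-1}x),\qquad x\in A .
\end{equation}
For a compactly supported $h\in L^1(V)$ put $\Pi h=\#W\sum_{\gamma\in Q^\vee}h(\cdot+\gamma)$. This function on $T$ has Fourier coefficients $\abs A^{-1}\int_Vhe_{-\nu}$. The Fourier coefficients of $U^{-1}g$ are $(U^{-1}g,m_\nu)=(g,\psi_\nu)$. So \eqref{e:expansion} also gives
\begin{equation}\label{e:Uinv}
U^{-1}g=\sum_j\mu_j^**\Pi\big((\one_A\overline{\chi_j}\,g)\circ w_j\big),
\end{equation}
where the Fourier transform of $\mu_j^*$ is the complex conjugate of $\widehat\mu_j$. The right-hand sides of \eqref{e:U} and \eqref{e:Uinv} are bounded on $L^2$ and on $L^1$. By density the formulas hold on $L^2(A)$, and they extend $U$ and $U^{-1}$ to mutually inverse operators on $L^1(A)$.

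The individual terms of \eqref{e:Uinv} have jumps at the walls, so the formula cannot be differentiated termwise in $L^p$. The next lemma uses the boundary conditions to get around this.

\begin{lem}\label{l:grad}
Let $v\in V$. For $g\in W^{1,1}(A)$ we have
\[
\partial_vU^{-1}g=\sum_j\mu_j'*\Pi(h_j\circ w'_j),\qquad\sum_j\norm{\mu'_j}<\infty,\quad w_j'\in W,
\]
where each $h_j$ is of one of the following types, with $\norm\chi_{C^2(\overline A)}\le1$:
\begin{enumerate}
\item[(a)] $\one_A\chi g$, or $\one_A\chi\,\partial_{v'}g$ with $\norm{v'}\le1$;
\item[(b)] the function equal to $t\chi(x)g(x)$ at the point $x+ta^\vee$, for $x\in F_a$ and $0<t<1$, and zero outside this prism.
\end{enumerate}
The data $\mu_j'$, $w_j'$, $\chi$, $v'$ and $a$ do not depend on $g$.
\end{lem}
\begin{proof}
We compare Fourier coefficients, after complex conjugation. By Proposition \ref{p:global} it suffices to write $\pair\nu v\int_A\Phi_\nu\overline g$, on each set $\Omega$ of the partition, in the form
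\begin{equation}\label{e:form}
\sum_jb_j(\nu)\int_V\overline{h_j}\,e_{w_j'\nu},\qquad\sum_j\norm{b_j}_{B(\Omega)}<\infty .
\end{equation}
If $v\in V_S$, then $\pair\nu v$ is constant on $\Omega$, and Proposition \ref{p:local}(i) gives such an expression. So let $v\in V^S$. Let $w$ run through representatives of $W/W_S$, and abbreviate $G_w=G_w(z(\nu),\cdot)$ and $e^w=e_{w\nu^S}=e_{-w\omega}e_{w\nu}$. Since $\partial_{wv}e^w=2\pi i\pair\nu v e^w$, integration by parts gives
\[
2\pi i\pair\nu v\int_A\Phi_\nu\overline g
=-\sum_w\int_Ae^w\partial_{wv}(G_w\overline g)
-\sum_{a\in I}\frac1{\norm{a^\vee}}\int_{F_a}\overline g\sum_w\pair{wv}{a^\vee}G_we^w .
\]
The first sum has the form \eqref{e:form}, with functions of type (a).

In the second sum fix $a$ and put $\beta=w^{-1}a$, so that $\pair{wv}{a^\vee}=v_\beta$. This vanishes if $\beta\in S$. The remaining cosets fall into pairs $wW_S\ne w'W_S=s_awW_S$, and both $v_\beta$ and $z_\beta=z_\beta(\nu)$ change sign from one member of a pair to the other. As $\partial_{a^\vee}e^w=(i/z_\beta)e^w$, Proposition \ref{p:local}(ii) says that
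\[
G_we^w-G_{w'}e^{w'}=iz_\beta\big(e^wL_aG_w+e^{w'}L_aG_{w'}\big)\quad\text{on }F_a.
\]
Consequently
\[
\sum_wv_\beta\,G_we^w=i\sum_{w:\ \beta\notin S}v_\beta z_\beta\,e^wL_aG_w\quad\text{on }F_a .
\]
Here $L_aG_w$ is a symbol, and $z_\beta\nu_\beta=(2\pi)^{-1}+\omega_\beta z_\beta$ belongs to $B(\Omega)$. So each term on the right is a symbol times $e_{w\nu}/\nu_\beta$. Finally, $\nu_\beta=\pair{w\nu}{a^\vee}$ is a nonzero integer, whence
\[
\frac{e_{w\nu}(x)}{\nu_\beta}=2\pi i\int_0^1t\,e_{w\nu}(x+ta^\vee)\,dt .
\]
This puts the boundary integrals in the form \eqref{e:form}, with functions of type (b).
\end{proof}

We will use some standard facts on bounded convex polytopes $O$; see \cite[Sections 1.4 and 1.5]{Gr} and \cite{BL}. Suppose that either $s=1$ and $1\le p\le\infty$, or $1<s<1+1/p$ and $1<p<\infty$. Then extension by zero is bounded from $W^{s-1,p}(O)$ to $W^{s-1,p}(V)$, and the trace is bounded from $W^{s,p}(A)$ to $W^{s-1,p}(F_a)$. For $0<s<1$ we have $W^{s,p}=(L^p,W^{1,p})_{s,p}$.

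The invariant extension of a function in $W^{1,p}(A)$ has matching traces along the walls. Its gradient is therefore a sum of reflected copies of the gradient on $A$, extended by zero. It follows that
\begin{equation}\label{e:ident}
W^{s,p}(A)=W^{s,p}(T)^W,
\end{equation}
with equivalent norms, for all Sobolev spaces listed in Theorem \ref{t:main}(ii).

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Since $f$ is invariant, the $j$th term of \eqref{e:U} is bounded by $\norm{\chi_j}_\infty\,(w_j\abs{\mu_j})*\abs f$, where $w_j\abs{\mu_j}$ is the image of $\abs{\mu_j}$ under $w_j$. The translates of $A$ by $Q^\vee$ are disjoint, so the $j$th term of \eqref{e:Uinv} is bounded by $\#W\norm{\chi_j}_\infty\abs{\mu_j^*}*\abs g$. We may thus take
\[
\mu=\sum_j\norm{\chi_j}_\infty\big(w_j\abs{\mu_j}+\#W\abs{\mu_j^*}\big),
\]
which is finite by \eqref{e:expansion}.

(ii) The assertion for $L^p$ follows from (i). By \eqref{e:U}, the operator
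\begin{equation}\label{e:Usob}
U:W^{s,p}(T)^W\to W^{s,p}(A)\quad\text{is bounded for }0\le s\le2 .
\end{equation}
With \eqref{e:ident}, this shows that $U$ is bounded on the listed Sobolev spaces. For those with $s\ge1$, the facts above give $\norm{h_j}_{W^{s-1,p}(V)}\le C\norm g_{W^{s,p}(A)}$ for the functions of Lemma \ref{l:grad}, uniformly in $j$. So $U^{-1}$ is bounded on these spaces too. The range $0<s<1$ follows by interpolation.

By \eqref{e:U}, $U$ preserves $C(\overline A)$. So does $U^{-1}$, because it is bounded in the supremum norm and preserves the dense subspace $W^{1,\infty}(A)$.

(iii) By Proposition \ref{p:global}, the $W$-invariant function $E_\nu-4\pi^2\norm\nu^2$ lies in $B$. It is therefore the Fourier transform of a finite invariant measure $\kappa$. The self-adjoint operators $U^{-1}H_kU$ and $H_0+\kappa*$ both have the eigenbasis $m_\nu$ with eigenvalues $E_\nu$, so they are equal.
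\end{proof}

\begin{proof}[Proof of Theorem \ref{t:basis}]
For finite $\Lambda\subset P^+$ let $\Sigma_\Lambda$ be the Fourier multiplier operator on $T$ given by $\one_{W\Lambda}$. The partial sum of \eqref{e:series} over $\Lambda$ is $U\Sigma_\Lambda U^{-1}g$. We write $\Sigma_N$ when $\Lambda=\{\hgt\nu\le N\}$. By orthogonality, any series in the $\Phi_\nu$ that converges to $g$ in $L^1$ coincides with \eqref{e:series}.

\emph{The range $s<1+1/p$.} Divide $P$ into finitely many cones $\Gamma$ according to the signs of all differences $\nu_\alpha-\nu_\beta$, $\alpha,\beta\in R$. On each $\Gamma$, a fixed element of $W$ makes $\nu$ dominant, and $\hgt\nu=\nu_{\alpha(\Gamma)}$ for a fixed root $\alpha(\Gamma)$. If $\Lambda$ is an initial segment of our enumeration, $W\Lambda$ is therefore a Boolean combination of a bounded number of half-spaces $\{\pair\nu\gamma\le r\}$ with $\gamma\in Q^\vee$. By the theorem of M.~Riesz on the circles $x+\R\gamma$, these half-spaces define uniformly bounded multipliers on $L^p(T)$. So the $\Sigma_\Lambda$ are uniformly bounded on $L^p(T)$, and also on $W^{s,p}(T)$ since they commute with translations. Trigonometric polynomials are dense, so $(m_\nu)$ is a Schauder basis of $W^{s,p}(T)^W$. By \eqref{e:ident} and Theorem \ref{t:main}(ii), $(\Phi_\nu)$ is a Schauder basis of $W^{s,p}(A)$.

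\emph{The range $s>1+1/p$.} Let $a$ be a simple root. The map $g\mapsto L_ag|_{F_a}$ is continuous from $W^{s,p}(A)$ to $L^p(F_a)$ and annihilates all $\Phi_\nu$. It sends $g(x)=\pair ax/2$ to the constant $1$. So this $g$ is not in the closed span.

\emph{The case $s=1+1/p$.} Take the same $g$ and put $f=U^{-1}g$. The functions $h_j$ of Lemma \ref{l:grad} are now uniformly bounded and of uniformly bounded variation. Hence $\norm{f(\cdot+x)-f}_{W^{1,p}(T)}\le C\norm x^{1/p}$. Jackson's inequality and the uniform boundedness of $\Sigma_N$ give the first of the estimates
\[
\norm{f-\Sigma_Nf}_{W^{1,p}(T)}\le CN^{-1/p},\qquad\norm{\Sigma_Nf}_{W^{2,p}(T)}\le CN^{1-1/p}.
\]
The second follows from the first by Bernstein's inequality and dyadic summation. By \eqref{e:Usob}, the functions $r_N=L_a(g-U\Sigma_Nf)$ on $A$ satisfy
\[
\norm{r_N}_{L^p}\le CN^{-1/p},\qquad\norm{r_N}_{W^{1,p}}\le CN^{1-1/p},\qquad r_N=1\ \text{ on }F_a .
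\]
Suppose that $(\Phi_\nu)$ is a Schauder basis of $W^{1+1/p,p}(A)$. Then $r_N\to0$ in $W^{1/p,p}(A)$. The $K$-functional of the couple $(L^p(A),W^{1,p}(A))$ satisfies
\[
t^{-1/p}K(t,r_N)\le C\min\big\{\norm{r_N}_{W^{1/p,p}},\ (tN)^{-1/p},\ (tN)^{1-1/p}\big\}.
\]
Dominated convergence in the variable $tN$ gives $\int_0^\infty t^{-1/p}K(t,r_N)\,dt/t\to0$. That is, $r_N\to0$ in $(L^p,W^{1,p})_{1/p,1}$. But \eqref{e:trace} implies that the norm of this space controls the $L^p$-norm of the trace \cite[Section 3.5]{BL}. This contradicts $r_N=1$ on $F_a$, and (i) is proved.

\emph{Part }(ii). We use Fefferman's argument for polygonal sums \cite{F1}. The multiplier of $\Sigma_N$ is $\sum_\Gamma\one_\Gamma\one_{\{\nu_{\alpha(\Gamma)}\le N\}}$, and each $\one_\Gamma$ is an $L^p$ multiplier. The Carleson--Hunt theorem \cite{Hunt} says that the maximal partial sum operator on the circle is bounded on $L^p$. Applied on the circles $x+\R\alpha(\Gamma)^\vee$, it shows that $f\mapsto\sup_N\abs{\Sigma_Nf}$ is bounded on $L^p(T)$. By Theorem \ref{t:main}(i),
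\[
\sup_N\abs{U\Sigma_NU^{-1}g}\le\mu*\sup_N\abs{\Sigma_NU^{-1}g}.
\]
So the maximal operator of the Bethe expansion is bounded on $L^p(A)$. Convergence is trivial on the dense span of the $\Phi_\nu$, and (ii) follows.

\emph{Part }(iii). By Theorem \ref{t:main}(ii) it suffices to consider the system $(m_\nu)$. For this system the first two assertions are the Gauss--Weierstrass summability of Fourier series. The norm of $\Sigma_\Lambda$ on $L^1(T)^W$ and on $C(T)^W$ is $\norm{\sum_{\nu\in W\Lambda}e_\nu}_1$. By \cite{MPS}, a sum of $M$ distinct characters of the circle with unimodular coefficients has $L^1$-norm at least $c\log M$. We apply this on the circles $x+\R\gamma$, where $\gamma\in Q^\vee$ separates the points of $W\Lambda$, and obtain $\norm{\Sigma_\Lambda}\ge c\log\#\Lambda$. The partial sum operators are thus unbounded for every enumeration.
\end{proof}

\end{document}
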